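\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\idle}{\ensuremath{\mathsf{idle}}}
\newcommand{\fire}{\ensuremath{\mathsf{fire}}}
\newcommand{\armed}{\ensuremath{\mathsf{armed}}}
\newcommand{\run}{\ensuremath{\mathsf{run}}}
\newcommand{\rd}{\mathrm{read}}

\begin{document}

\begin{abstract}
In synchronous counting, $n$ nodes that start in arbitrary states must come to agree on a round counter modulo $c$, although $f$ of them are Byzantine. It is well understood that deterministic solutions need $f<n/3$ and $\Omega(f)$ rounds, but much less is known about the memory they need. The best published algorithm with optimal resilience stores $\mathcal O(\log^2 f+\log c)$ bits per node, and it has been open whether even the messages can have $o(\log f)$ bits. In this paper, we show that $\mathcal O((\log\log f)^2+\log c)$ bits of state, and hence messages of this size, suffice whenever $f<n/3$. The algorithm is deterministic and stabilizes in exponential time. We also show that $\mathcal O(\log f+\log c)$ bits of state suffice for the optimal stabilization time $\mathcal O(f)$. Both results rest on a self-sustaining clock that has linear period and costs each node a constant number of bits.
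\end{abstract}

\title{Optimally Resilient Counting in Sublogarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The components of a synchronous system share a clock pulse, but the pulse does not carry a round number. To supply one, each node $v$ has to produce an output $z_v(t)\in\Z_c$ such that
\begin{equation}\label{eq:spec}
z_v(t)=z_w(t)\quad\text{and}\quad z_v(t+1)=z_v(t)+1
\end{equation}
for all correct nodes $v$ and $w$. A transient fault may leave the system in any state, so we cannot ask that~\eqref{eq:spec} always holds. The \emph{synchronous counting} problem asks that it holds from some bounded time on, even if $f$ of the $n$ nodes are permanently Byzantine.

Counting is at least as hard as consensus~\cite{DHJ16}. A deterministic solution therefore needs $f<n/3$~\cite{PSL80} and $f+1$ rounds to stabilize~\cite{FL82}. The first bound can be met exactly and the second up to a constant factor. In this paper, we study a third resource, the number of bits that a node keeps from one round to the next. This number also bounds the message size, since a node can simply broadcast its state. We insist throughout on deterministic algorithms and on the optimal resilience $f<n/3$.

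The main difficulty is a circularity. To agree on a counter, the nodes run consensus. Consensus takes more than $f$ rounds, and keeping track of these rounds requires a counter with $\log f$ bits. Known space-efficient algorithms break the circle by a recursion of depth $\log f$ and store such a counter on every level. We instead store the counters in the network as a whole: a value is a codeword, and each node holds one of its symbols. What remains is to make sure that the correct nodes eventually hold symbols of the \emph{same} codeword.

\subsection*{Contributions}
Our first contribution is a device that we call a \emph{flywheel} (Section~\ref{sec:flywheel}). It is a clock of period $\Theta(n)$ that costs $\mathcal O(1)$ bits per node. One simultaneous start signal, given after a period of silence, sets it in motion, and from then on nothing can disturb it. In Section~\ref{sec:linear}, we use flywheels to obtain a counter with optimal resilience, stabilization time $\mathcal O(f)$, and $\mathcal O(\log f+\log c)$ bits (Theorem~\ref{thm:linear}).

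Our second and main contribution is a counter with optimal resilience and $\mathcal O((\log\log f)^2+\log c)$ bits (Theorem~\ref{thm:main}). For small $c$, a node of this counter cannot even store the name of another node. The two theorems answer two published questions:
\begin{enumerate}
\item Lenzen, Rybicki, and Suomela~\cite{LRS15} asked whether deterministic algorithms can use substantially fewer than $\log^2 f$ state bits. They can, with no loss in resilience or time.
\item Lenzen and Rybicki~\cite[Section~1.4]{LR19} left open whether messages of size $o(\log f)$ can be achieved deterministically. They can, with optimal resilience, and the whole state fits in such a message.
\end{enumerate}
The second answer has a price: our bound on the stabilization time is $2^{\mathcal O(f)}$. Table~\ref{tab:results} compares the results with earlier ones.

\begin{table}[ht]
\centering
\caption{Deterministic counters modulo $2$ with resilience $f<n/3$.}\label{tab:results}
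\begin{tabular}{lll}
\toprule
& State bits & Stabilization time\\
\midrule
Dolev and Hoch~\cite{DH07} & $\mathcal O(f\log f)$ & $\mathcal O(f)$\\
Lenzen, Rybicki, and Suomela~\cite{LRS17} & $\mathcal O(\log^2 f)$ & $\mathcal O(f)$\\
Theorem~\ref{thm:linear} & $\mathcal O(\log f)$ & $\mathcal O(f)$\\
Theorem~\ref{thm:main} & $\mathcal O((\log\log f)^2)$ & $2^{\mathcal O(f)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Related efforts}
With randomization, a constant number of states suffices if exponential expected time is acceptable~\cite{DW04,DHJ16}. Dolev et~al.~\cite{DHJ16} raised the question of how many states deterministic algorithms need. For $f=1$, they found by computer search that three states suffice when $n\ge4$ and two when $n\ge 6$. The recursive construction of~\cite{LRS15} uses $\mathcal O(\log^2 f/\log\log f)$ bits but tolerates only $n^{1-o(1)}$ faults. Recent work studies early stabilization~\cite{LL26} and time lower bounds for approximate counting~\cite{Ryb26}.

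The closest earlier works are~\cite{LRS17} and~\cite{LR19}. Both split the network into two halves, one of which must have few faults, and we use the same recursion in Section~\ref{sec:linear}. The algorithm of~\cite{LR19} has messages of $\mathcal O(\log f)$ bits because it transmits pulses in place of counter values. Its nodes still count the rounds between pulses locally. We borrow from~\cite{LR19} both the use of pulses and the notion of silent consensus.

Several other ingredients are classical. We use the phase king protocol~\cite{BGP89} and echo thresholds in the style of Bracha~\cite{Bra87a}, who also introduced committees to Byzantine agreement~\cite{Bra87b}. Colonies of small automata that jointly hold a large encoded state go back to G\'acs~\cite{Gac86}. Counters with coprime periods appear in~\cite{DW04}, and leader pointers that coincide because they move at different speeds appear in~\cite{LRS15}. Our fingerprints are a form of list decoding with side information~\cite{Gur03}, and our nodes search for a working clock by Gold's method of enumeration~\cite{Gol67}.

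\section{Notation and Review of Synchronous Counting}\label{sec:notation}

We use the model of~\cite{DHJ16,LRS17}. Let $V=\{1,\ldots,n\}$ be the set of nodes. An \emph{algorithm} consists of a finite set $X$ of states and, for each $v\in V$, a transition function $g_v\colon X^n\to X$ and an output function $X\to\Z_c$. It \emph{uses} $\lceil\log_2|X|\rceil$ bits. Local computation is not restricted.

An unknown set $F\subseteq V$ of at most $f$ nodes is \emph{faulty}, and the other nodes are \emph{correct}. In round $0$, the correct nodes have arbitrary states. A \emph{view} in round $t$ is any vector in $X^n$ that shows the true state of every correct node in round $t$. Each correct node $v$ receives some view in round $t$ and applies $g_v$ to it to obtain its state in round $t+1$. Different nodes may receive different views.

\begin{definition}[Counter]
An algorithm is an \emph{$f$-resilient $c$-counter with stabilization time $T$} if, in every execution with at most $f$ faulty nodes, \eqref{eq:spec} holds for all correct $v,w$ and all $t\ge T$.
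\end{definition}

It suffices to treat $n=3f+1$. Any further node can take the majority output of the first $3f+1$ nodes and add one, which costs one round and $\mathcal O(\log c)$ bits.

For a nonempty set $U\subseteq V$, we write $u=|U|$ and $f_U=\lfloor(u-1)/3\rfloor$. We call $U$ \emph{healthy} if $|F\cap U|\le f_U$, that is, if less than a third of its nodes are faulty. If a healthy set is split into two nonempty parts, one of them is healthy. We repeatedly use that, in a healthy set, any $f_U+1$ nodes include a correct one, and any $u-f_U$ nodes include at least $u-2f_U$ correct ones. The latter number exceeds both $f_U$ and $u/3$.

Consensus needs very little memory if the number of the current step is supplied from outside. The following version combines~\cite{BGP89} with the silent consensus of~\cite{LR19}.

\begin{proposition}[Consensus]\label{prop:consensus}
There is a protocol on $U$ with $R_U=3u+2$ steps in which every node holds $\mathcal O(1)$ bits, displays its input bit throughout, and computes an output bit in the last step. It has the following properties.
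\begin{enumerate}
\item If $U$ is healthy and all its correct nodes execute the steps together, then they have the same output. If they all have the same input, this is the output.
\item A node outputs $1$ only if it sees $f_U+1$ nodes with input $1$ in the last step.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first step, a node sets $x=1$ if it sees $u-f_U$ inputs equal to $1$, and $x=0$ otherwise. Then follow $u$ phases of three steps each. Phase $k$ is as follows.
\begin{itemize}
\item Set $y=b$ if $u-f_U$ nodes show $x=b$, and $y=\bot$ if there is no such bit $b$.
\item Set $x=b$ if $b$ is the only bit for which $f_U+1$ nodes show $y=b$. Become \emph{locked} for this phase if, moreover, $u-f_U$ nodes show $y=b$.
\item If not locked, copy $x$ from the $k$-th node of $U$.
\end{itemize}
In the last step, a node outputs $1$ if and only if $x=1$ and it sees $f_U+1$ inputs equal to $1$. This gives~(2).

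For~(1), note that two sets of $u-f_U$ nodes share a correct node. Hence, at most one bit occurs as the value of $y$ at correct nodes. If a correct node locks on $b$, all correct nodes set $x=b$ in the same step. A phase whose $k$-th node is correct therefore ends in agreement on $x$, and every phase preserves a common value of $x$. If the final value is $1$, some correct node set $x=1$ in the first step. Then $f_U+1$ correct nodes have input $1$, and all correct nodes output $1$. If the final value is $0$, all output $0$. Finally, a common input becomes the common value of $x$ in the first step.
\end{proof}

To agree on a number, we run one instance for each of its bits.

By a \emph{code} on a finite set $W$ of positions we mean a family of words indexed by $W$, any two of which agree in at most $|W|/100$ positions.

\begin{lemma}\label{lem:list}
Fix a code on $W$ and suppose that some positions carry a symbol. Call a codeword \emph{popular} if it matches at least $|W|/5$ of these symbols.
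\begin{enumerate}
\item At most five codewords are popular.
\item If each of the symbols is matched by a member of a set $Y$ of at most five codewords, then every popular codeword belongs to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Six popular codewords would together match at least $(6/5-15/100)|W|>|W|$ positions. In~(2), a codeword outside $Y$ matches at most $5|W|/100$ symbols.
\end{proof}

\section{Flywheels}\label{sec:flywheel}

In this section, we fix a set $U$ and write $R=R_U$ and
\[\Psi=\Psi_U=R+3=3u+5.\]
We construct a clock of period $\Psi$ on $U$ and then show how to turn it into a counter.

\subsection{The Rules of a Flywheel}
In each period, the nodes run consensus on whether they began the period together. If the answer is yes, they begin the next one. No node can store the number $j$ of steps already taken, so node $v$ stores the symbol $E_v(j)$ of a codeword $E(j)$.

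We thus need a code $E(0),\ldots,E(R)$ on $U$ over an alphabet whose size $q$ does not depend on $u$. Choose the words greedily. Each choice excludes at most $2^uq^{0.99u}$ words, so we obtain at least $(q^{0.01}/2)^u$ of them. For $q=12^{100}$, this is $6^u\ge R+1$.

\begin{definition}[Flywheel]\label{def:flywheel}
Each node of $U$ has a \emph{flag} and one of the modes \idle, \fire, \armed, and \run. In mode \armed, it holds a bit $e$. In mode \run, it holds a code symbol and the variables of Proposition~\ref{prop:consensus}. In every round, a node may receive an external signal, called a \emph{kick}. Node $v$ applies the first applicable rule, counting the nodes of $U$ in its own view.
\begin{enumerate}[label=A\arabic*), ref=A\arabic*]
\item\label{A1} If at least $f_U+1$ nodes are in mode \fire, go to \armed. Set $e=1$ if and only if at least $u-f_U$ nodes are in mode \fire.
\item\label{A2} If $v$ is \armed{} and at least $f_U+1$ nodes are \armed{} with $e=1$, go to \run{} with symbol $E_v(0)$. Take input $1$ if and only if there are at least $u-f_U$ such nodes.
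\item\label{A3} Suppose that $v$ is in mode \run{} and, for some $j$, at least $u-f_U$ nodes $w$ are in mode \run{} with symbol $E_w(j)$. If $j<R$, execute step $j+1$ of consensus and take the symbol $E_v(j+1)$. If $j=R$, go to \fire{} if the output is $1$ and to \idle{} otherwise.
\item\label{A4} If $v$ is \idle{} and is kicked, go to \fire.
\item\label{A5} Otherwise, go to \idle.
\end{enumerate}
In Rule~\ref{A3}, a node that is not in mode \run{} is treated as if all its consensus variables were $0$. The flag is raised by the transition $\run\to\fire$. It is left unchanged by $\fire\to\armed$, $\armed\to\run$, and $\run\to\run$, and it is lowered by all other transitions.
\end{definition}

The number $j$ in Rule~\ref{A3} is unique, since two candidates would agree in more than $u/3$ positions. A flywheel uses $\mathcal O(1)$ bits per node.

\subsection{Starting a Flywheel}
For the rest of this section, $U$ is healthy and ``correct node'' means a correct node of $U$. The kicks are arbitrary unless stated otherwise. We say that the flywheel \emph{fires} in round $t$ if all correct nodes are in mode \fire{} in that round.

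\begin{lemma}\label{lem:spin}
If the flywheel fires in round $t$, then all correct nodes are \armed{} in round $t+1$, apply Rule~\ref{A3} with the number $j$ in round $t+2+j$ for $0\le j\le R$, and are in mode \fire{} in round $t+\Psi$. This pattern repeats forever, and all their flags are up from round $t+\Psi$ on.
\end{lemma}

\begin{proof}
All correct nodes become \armed{} with $e=1$. Rule~\ref{A1} is not applicable while no correct node is in mode \fire. Hence, they all apply Rule~\ref{A2} with input $1$ and then execute the steps of consensus together. They output $1$ and return to \fire. This raises their flags, and no transition of the pattern lowers a flag.
\end{proof}

The initial state may contain symbols of many codewords, and the faulty nodes may try to keep a mixture of them alive. The next lemma rules this out.

\begin{lemma}\label{lem:runs}
The following holds in every execution.
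\begin{enumerate}
\item After round $0$, no correct node applies Rule~\ref{A3} in more than $R+1$ consecutive rounds.
\item If a correct node is in mode \run{} in a round $t\ge\Psi$ and in mode \fire{} in round $t+1$, then so are all correct nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a correct node applies Rule~\ref{A2} in a round $s\ge1$. Then some correct node is \armed{} with $e=1$, so $f_U+1$ correct nodes were in mode \fire{} in round $s-1$. Consequently,
\begin{equation}\label{eq:armed}
\text{all correct nodes are \armed{} in round } s.
\end{equation}
In particular, Rules~\ref{A2} and~\ref{A3} are never both applied by correct nodes in the same round $s\ge 1$.

Let $\Lambda(s)$ be the set of all $j$ such that at least $u/5$ correct nodes $w$ are in mode \run{} with symbol $E_w(j)$ in round $s$. This set has at most five elements, and it contains every number used by a correct node in Rule~\ref{A3} in round $s$. By Lemma~\ref{lem:list},
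\begin{equation}\label{eq:shift}
\Lambda(s+1)\subseteq\Lambda(s)+1\quad\text{if a correct node applies Rule~\ref{A3} in round } s\ge1.
\end{equation}
While a correct node keeps applying Rule~\ref{A3}, the set $\Lambda(s)\subseteq\{0,\ldots,R\}$ is thus nonempty and its minimum increases. This proves~(1).

Now let $v$ be the node in~(2). By~(1), there is a round $s\ge1$ such that $v$ applies Rule~\ref{A2} in round $s$ and Rule~\ref{A3} in rounds $s+1,\ldots,t$. No correct node applies Rule~\ref{A2} in the latter rounds. By~\eqref{eq:armed}, every correct node that is in mode \run{} in one of them entered this mode, and chose its input, in round $s$. Moreover, $\Lambda(s+1)\subseteq\{0\}$, so~\eqref{eq:shift} shows that $v$ executes the steps $1,\ldots,R$ in order and that $t=s+1+R$.

Since $v$ outputs $1$, Proposition~\ref{prop:consensus}(2) provides a correct node that chose input $1$ in round $s$. Hence, $f_U+1$ correct nodes had $e=1$ in round $s$, and all correct nodes applied Rule~\ref{A2}. As in Lemma~\ref{lem:spin}, they then execute consensus together. They all obtain the output of $v$ and go to \fire.
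\end{proof}

A \emph{clean kick} occurs in round $t\ge3\Psi$ if all correct nodes are kicked in round $t$ and none is kicked in the preceding $2\Psi$ rounds.

\begin{proposition}\label{prop:flywheel}
From round $3\Psi$ on, the flags of the correct nodes are equal, are never lowered once they are up, and are up only if the flywheel has fired. If a clean kick occurs in round $t$, the flags are up from round $t+\Psi+1$ on.
\end{proposition}

\begin{proof}
Suppose that the flag of a correct node is up in a round $t\ge3\Psi$. By Lemma~\ref{lem:runs}(1), at most $2+(R+1)=\Psi$ consecutive transitions after round $0$ are of the three kinds that leave a flag unchanged. The node therefore made the transition $\run\to\fire$ in a round $t'$ with $\Psi\le t'<t$. By Lemma~\ref{lem:runs}(2), all correct nodes did so. Thus, the flywheel fires in round $t'+1$ with all flags up, and they stay up by Lemma~\ref{lem:spin}.

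Now consider a clean kick in round $t$, and put $s=t-2\Psi\ge\Psi$. By Lemma~\ref{lem:spin}, it suffices to show that the flywheel fires by round $t+1$. Assume that it has not fired by round $t$. By Lemma~\ref{lem:runs}(2) and the absence of kicks, no correct node is in mode \fire{} in rounds $s+1,\ldots,t$. Hence, none is \armed{} in rounds $s+2,\ldots,t$. By Lemma~\ref{lem:runs}(1), all are \idle{} in rounds $s+R+4,\ldots,t$. They all apply Rule~\ref{A4} in round $t$.
\end{proof}

\subsection{Relating Flywheels and Counters}
We will have several candidates for the kick signal and will not know which of them works. Since flywheels are cheap, each candidate gets its own.

Suppose that $U$ runs $k$ flywheels, numbered $1,\ldots,k$. The \emph{leader} of a node is the first flywheel for which the flag of the node is up, if there is one. In addition, each node holds a number $z\in\Z_c$ and separate variables for consensus on such a number. It increments $z$ in every round, subject to the following instructions.
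\begin{itemize}
\item If the node is \armed{} in its leader, it takes $z$ as its input.
\item If it applies Rule~\ref{A3} with $j<R$ in its leader, it executes step $j+1$.
\item If it applies Rule~\ref{A3} with $j=R$ in its leader, the next value of $z$ is the output plus $R+2$, modulo $c$. We call this an \emph{update}.
\end{itemize}
Altogether, this takes $\mathcal O(k+\log c)$ bits per node.

\begin{proposition}\label{prop:combine}
Suppose that one of the $k$ flywheels receives a clean kick in round $t$. From round $t+\Psi+1$ on, the correct nodes have a common leader, which has fired and which changes at most $k-1$ times. From round $t+(k+2)\Psi$ on, their values $z$ satisfy~\eqref{eq:spec}.
\end{proposition}

\begin{proof}
The first claim follows from Proposition~\ref{prop:flywheel}. After round $3\Psi$, a flywheel can become the leader only by having its flags raised, and it then starts a new period in mode \fire. Hence, every update in a round $t'\ge4\Psi$ ends a full period during which the leader did not change. All correct nodes perform this update, and it uses a complete instance of consensus on the values that $z$ had in round $t'-R-1$.

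Such an update makes the values of $z$ equal. If they were already equal in round $t'-R-1$, it has the same effect as an ordinary increment. Thus, \eqref{eq:spec} holds forever after the first update in a round $t'\ge 4\Psi$. Among the $k$ consecutive intervals of $\Psi$ rounds that start in round $t+\Psi+1$, one has a constant leader and therefore contains such an update.
\end{proof}

\section{Counting in Linear Time}\label{sec:linear}

We now let each half of the network kick a flywheel of the whole. Split $V$ recursively into two parts whose sizes differ by at most one, until singletons remain. Every set $U$ of the resulting binary tree produces \emph{ticks} as follows.
\begin{itemize}
\item A singleton counts modulo $9\Psi_U=72$ and ticks when its count is $0$.
\item A set $U$ with parts $U_1$ and $U_2$ runs two flywheels and the counter $z$ of Proposition~\ref{prop:combine} with modulus $9$. A node is kicked in flywheel $i$ if it sees more than half of the nodes of $U_i$ tick for $U_i$. It ticks for $U$ if it is in mode \fire{} in its leader and $z=0$.
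\end{itemize}
The purpose of the modulus $9$ is to make the ticks of a part rare enough for the flywheel of the whole. We say that $U$ has a \emph{clean tick} in round $t\ge9\Psi_U$ if all its correct nodes tick for $U$ in round $t$ and none does so in the preceding $9\Psi_U-1$ rounds.

\begin{lemma}\label{lem:tick}
Every healthy set $U$ of the tree has a clean tick within $\mathcal O(u)$ rounds. If $u\ge2$, one of its flywheels receives a clean kick within $\mathcal O(u)$ rounds.
\end{lemma}

\begin{proof}
A healthy singleton has a clean tick before round $144$. Let $u\ge2$, and let $U_i$ be a healthy part of $U$ with a clean tick in round $t$. Since $|U_i|\ge u/3$, we have $9\Psi_{U_i}\ge3\Psi_U$. Since more than half of $U_i$ is correct, flywheel $i$ receives a clean kick in round $t$.

By Proposition~\ref{prop:combine}, the counter $z$ works from round $t+4\Psi_U$ on, and the leader changes at most once. The next $36\Psi_U$ rounds therefore contain $18\Psi_U$ consecutive rounds with the same leader. As $\Psi_U=3u+5$ is coprime to $9$, the correct nodes tick in exactly two of these rounds, which are $9\Psi_U$ apart. The second tick is clean and occurs by round $t+40\Psi_U$. Finally, $|U_i|\le2u/3$, so the delays along a path of the tree add up to $\mathcal O(u)$.
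\end{proof}

For $n=3f+1$, the root $V$ is healthy. We let its two flywheels drive a second counter, with modulus $c$, which provides the output. A node belongs to $\mathcal O(\log n)$ sets of the tree and spends $\mathcal O(1)$ bits on each. Together with Proposition~\ref{prop:combine}, this proves our first result.

\begin{theorem}\label{thm:linear}
For all $f\ge2$, $n>3f$, and $c\ge2$, there is a deterministic $f$-resilient $c$-counter on $n$ nodes that uses $\mathcal O(\log f+\log c)$ bits and has stabilization time $\mathcal O(f)$.
\end{theorem}

\begin{remark}
Every $c$-counter needs $\log_2c$ bits. For $c\ge f^{\Omega(1)}$, Theorem~\ref{thm:linear} is therefore optimal in resilience and, up to constant factors, in both time and space.
\end{remark}

\section{Counting in Sublogarithmic Space}\label{sec:main}

To use fewer than $\log f$ bits, we have to skip almost all levels of the recursion. We apply Theorem~\ref{thm:linear} only to blocks of $m=\Theta(\log n)$ nodes and pass from there directly to the whole network. With $n=3f+1$, a majority vote of the blocks is of no use, because the adversary can make all but about a $1/m$ fraction of them unhealthy. We therefore proceed in four steps.
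\begin{enumerate}
\item Every block displays a clock with a long period. This clock works if the block is healthy.
\item Every clock is echoed by a set of \emph{watchers}. They need only have a clear majority of correct nodes, and they allow anyone to detect jumps of the clock with little memory.
\item Every node searches a list of blocks until it finds a clock that never jumps. For a suitable length of the lists, most correct nodes succeed.
\item By the Chinese remainder theorem, the clocks found in this way eventually all name the same healthy block. This block then kicks a flywheel on $V$.
\end{enumerate}

\subsection{Parameters and Expanders}
Let $n=3f+1$ be larger than a suitable absolute constant, and put $\tau=3\Psi_V$. Let $\ell=\lceil\log_2(2n^{16}\tau)\rceil$, and let $m$ be the least integer with $m\ge100\ell$ and $m\equiv1\pmod3$. Then $m=\Theta(\log n)$ and $m^2+m\le n$.

Choose $N=\lfloor n/m\rfloor$ disjoint \emph{blocks} $B_1,\ldots,B_N\subseteq V$ of size $m$. For a node $v$ of a block, let $\alpha_v\in\{1,\ldots,m\}$ be its position in that block. The remaining nodes take part only in the flywheels and the counter of Step~4. By the prime number theorem, we can choose distinct primes $P_1,\ldots,P_N$ between $n^{16}$ and $2n^{16}$. We put $M_i=\tau P_i\le2^\ell$ and identify $\Z_{M_i}$ with $\{0,\ldots,M_i-1\}$.

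Fix a prime $Q$ with $m<Q\le2m$. For $0\le y<2^\ell$, let $p_y$ be the polynomial over $\Z_Q$ whose coefficients are the $\ell$ binary digits of $y$. Two such polynomials agree at fewer than $m/100$ points. Hence, the words $(p_y(\alpha_v))_v$ form a code on any disjoint union of copies of blocks. Their symbols have $\mathcal O(\log m)$ bits.

Marcus, Spielman, and Srivastava~\cite{MSS18} proved that, for all $N$ and all $d\ge3$, there is a $d$-regular bipartite multigraph with $N$ vertices on each side whose nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}$. Let $\Gamma_d(i)$ be the list of the $d$ neighbors, with repetitions, of the $i$-th left vertex. Every index occurs exactly $d$ times in these lists altogether, and every $x\in\mathbb R^N$ with mean $\bar x$ satisfies
\begin{equation}\label{eq:expander}
\sum_{i=1}^N\Bigl(\frac1d\sum_{j\in\Gamma_d(i)}x_j-\bar x\Bigr)^2\le\frac4d\sum_{i=1}^N(x_i-\bar x)^2.
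\end{equation}

\subsection{Step 1: Clocks of the Blocks}
A block has enough memory to store a value in $\Z_{M_i}$, although none of its members has.

\begin{lemma}\label{lem:source}
With $\mathcal O(\log m)$ bits per node of $B_i$, one can implement a function $\rd_i$ from views to $\Z_{M_i}$ with the following property. If $B_i$ is healthy, then from a fixed round $T_1=\mathcal O(m^2)$ on, $\rd_i$ has the same value on all views of a round, and this value increases by one in every round.
\end{lemma}

\begin{proof}
Let $H=\ell(R_{B_i}+2)=\mathcal O(m^2)$. The block runs the counter of Theorem~\ref{thm:linear} with modulus $2H$. An \emph{epoch} consists of $H$ rounds in which the quotient of this counter by $H$ is constant. Each member also has two registers, numbered $0$ and $1$, with values in $\Z_Q$.

Given a view, let $z$ be the counter value shown by a majority of $B_i$, and let $b=\lfloor z/H\rfloor$. Let $w<2^\ell$ be the number such that more than $2m/3$ members $v$ show $p_w(\alpha_v)$ in register $b$. There is at most one such number. If $z$ or $w$ does not exist, we use $0$ in its place. We define
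\[\rd_i=\bigl(w+(z\bmod H)\bigr)\bmod M_i.\]

During an epoch, the members leave register $b$ unchanged. For $j=0,\ldots,\ell-1$ in turn, they run consensus on digit $j$ of $(w+H)\bmod M_i$, using one round to load the input and one to store the output $o_j$. Node $v$ writes $o_0$ into register $1-b$ and subsequently adds $o_j\alpha_v^j$ for each $j\ge1$.

Let $B_i$ be healthy, and consider an epoch that starts after the counter has stabilized. The correct members obtain the same outputs. At the start of the next epoch, their registers $1-b$ therefore hold the symbols of a single polynomial $p_w$, and all views in that epoch yield this $w$. From then on, the inputs of every instance of consensus are equal, so each epoch replaces $w$ by $(w+H)\bmod M_i$.
\end{proof}

\subsection{Step 2: Watchers}
If $B_i$ is unhealthy, $\rd_i$ may be arbitrary and may depend on the view. An observer cannot check that the value increases by one, since it cannot remember the previous value. The watchers reduce the possible previous values to five.

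Let $D=2^{25}$. For each entry $j$ of $\Gamma_D(i)$, every node of $B_j$ acts as a \emph{watcher} of $i$. Thus, $i$ has $Dm$ watchers, counted with multiplicity, and every node of a block acts as a watcher $D$ times. A watcher holds a symbol in $\Z_Q$ and a bit, called its \emph{mark}.

The \emph{support} of $y\in\Z_{M_i}$ in a view is the fraction of the watchers $v$ of $i$ that show the symbol $p_y(\alpha_v)$. The \emph{marked support} counts only those that also show a mark. In every round, a watcher $v$ computes $y=\rd_i$ from its view and takes the symbol $p_{y+1}(\alpha_v)$, where the addition is in $\Z_{M_i}$. It is marked in the next round if and only if $y$ has support at least $3/5$ in its view.

We call $i$ \emph{guarded} if at most $2/5$ of its watchers are faulty. Let $\Lambda_i(t)$ be the set of values that have support at least $1/5$ in round $t$ from correct watchers alone. For a view, let $L_i$ be the set of values that have support at least $1/5$ in this view. By Lemma~\ref{lem:list}, every view in round $t$ satisfies
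\begin{equation}\label{eq:lists}
\Lambda_i(t)\subseteq L_i\quad\text{and}\quad|L_i|\le5.
\end{equation}

\begin{lemma}\label{lem:watch}
Let $i$ be guarded.
\begin{enumerate}
\item If $y$ has marked support at least $3/5$ in a view in round $t\ge1$, then $y\in\Lambda_i(t)$ and $y-1\in\Lambda_i(t-1)$.
\item If $B_i$ is healthy, then $\rd_i$ has marked support at least $3/5$ in every view from round $T_1+2$ on.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1), correct marked watchers give $y$ a support of at least $1/5$, so $y\in\Lambda_i(t)$. Each correct marked watcher $v$ shows $p_{y'+1}(\alpha_v)$ for some $y'$ that had support at least $3/5$ in its previous view. Every such $y'$ lies in $\Lambda_i(t-1)$. Lemma~\ref{lem:list}(2), applied to the symbols of the correct marked watchers, yields $y\in\Lambda_i(t-1)+1$.

In~(2), Lemma~\ref{lem:source} shows that all correct watchers hold the symbol of the current value of $\rd_i$ from round $T_1+1$ on. They make up at least $3/5$ of the watchers and are therefore marked from round $T_1+2$ on.
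\end{proof}

\subsection{Step 3: Following a Clock}
Each node searches a list $\Gamma_d(h)$ for a clock that does not jump. If the list is too short, it may contain no healthy block. If it is too long, it may contain an unguarded index, at which the node can be deceived forever. The right length depends on $F$, so we try all of them in parallel. A \emph{scale} is a power of two $d$ with $4\le d\le400(m+2)$. There are $\mathcal O(\log m)$ scales.

For every scale $d$, a node of $B_h$ holds a \emph{pointer} to an entry of $\Gamma_d(h)$ and a \emph{fingerprint} $(\beta,\eta)\in\{1,\ldots,m\}\times\Z_Q$. In every round, it performs the following two actions in order.
\begin{enumerate}[label=B\arabic*), ref=B\arabic*]
\item\label{B1} Let $i$ be the entry under the pointer, and let $y=\rd_i$. The node \emph{accepts} if $y$ has marked support at least $3/5$ and $p_y(\beta)=\eta$. Otherwise, it \emph{rejects} and advances the pointer cyclically.
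\item\label{B2} Let $i$ be the entry now under the pointer, and let $y=\rd_i$. The node takes the least $\beta$ such that $p_{y+1}(\beta)\ne p_{y'+1}(\beta)$ for all $y'\in L_i\setminus\{y\}$, and it sets $\eta=p_{y+1}(\beta)$.
\end{enumerate}
By~\eqref{eq:lists}, at most $5m/100$ choices of $\beta$ are excluded, so Action~\ref{B2} is well defined.

A block $B_h$ is \emph{proper} at scale $d$ if all entries of $\Gamma_d(h)$ are guarded and at least one of them is the index of a healthy block. The correct nodes of proper blocks are called \emph{reliable} at scale $d$.

\begin{lemma}\label{lem:follow}
Let $v$ be reliable at scale $d$. At this scale, the following holds.
\begin{enumerate}
\item From round $T_1+2$ on, $v$ rejects fewer than $d$ times.
\item If $v$ accepts the value $y$ of $\rd_i$ in round $t\ge1$, then $y\in\Lambda_i(t)$. If it also accepts in round $t+1$, the value it accepts is $y+1$.
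\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the pointer is at a healthy block in a round $t\ge T_1+2$. The fingerprint was computed for this block in round $t-1$. By Lemmas~\ref{lem:source} and~\ref{lem:watch}(2), the node accepts, so the pointer never moves again. It reaches a healthy block after fewer than $d$ rejections, which proves~(1).

The first part of~(2) follows from Lemma~\ref{lem:watch}(1). By the same lemma, the value accepted in round $t+1$ is $y'+1$ for some $y'\in\Lambda_i(t)$. By~\eqref{eq:lists}, $y'$ belongs to the set $L_i$ that $v$ used in Action~\ref{B2} in round $t$. The fingerprint matches, and hence $y'=y$.
\end{proof}

Note that the clock at which $v$ settles need not belong to a healthy block, and that two nodes may accept different values of the same clock. We only know that each of them sees a true count, and that each clock has at most five such counts.

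It remains to find a good scale. The reason why one exists is that the adversary has no spare faults: whenever it concentrates faults on some watchers, it has to leave many more blocks healthy.

\begin{lemma}\label{lem:scale}
For every set $F$ of at most $f$ faulty nodes, there is a scale at which at least $3Nm/5$ nodes are reliable.
\end{lemma}

\begin{proof}
Let $\rho_i=|F\cap B_i|/m$, let $\mu$ be the mean of these numbers, and let $\gamma$ be the fraction of healthy blocks. Since $n\ge m^2+m$ and $m\ge100$,
\[\mu\le\frac{n}{3(n-m)}\le\frac{m+1}{3m}<0.35.\]
Since $m\equiv1\pmod3$, an unhealthy block has $\rho_i\ge(m+2)/(3m)$. It follows that $(1-\gamma)(m+2)\le m+1$, that is, $\gamma\ge1/(m+2)$. It also follows that every block with $\rho_i<\mu$ is healthy. Therefore,
\begin{equation}\label{eq:variance}
\sum_i(\rho_i-\mu)^2\le\sum_i|\rho_i-\mu|=2\sum_{\rho_i<\mu}(\mu-\rho_i)\le2\mu\gamma N\le\gamma N.
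\end{equation}
If $i$ is unguarded, the mean of $\rho$ over $\Gamma_D(i)$ exceeds $\mu$ by more than $1/20$. By~\eqref{eq:expander} and~\eqref{eq:variance}, at most $1600\gamma N/D$ indices are unguarded.

Let $d$ be the power of two with $200/\gamma\le d<400/\gamma$. It is a scale because $1/(m+2)\le\gamma\le1$. Every index occurs in at most $d$ of the lists $\Gamma_d(h)$. The number of lists with an unguarded entry is thus at most
\[d\cdot\frac{1600\gamma N}{D}\le\frac{640000\,N}{2^{25}}<\frac N{50}.\]
Next, apply~\eqref{eq:expander} to the indicator vector of the healthy blocks. A list without a healthy block contributes $\gamma^2$ to the left-hand side, and the right-hand side is at most $4\gamma N/d$. There are thus at most $4N/(d\gamma)\le N/50$ such lists.

Hence, at most $N/25$ blocks are not proper, and at least $(1-0.04-0.35)Nm>3Nm/5$ nodes are reliable.
\end{proof}

\subsection{Step 4: Electing a Block}
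The reliable nodes now follow clocks with unrelated phases. We translate the value of each clock into the name of a block, in such a way that all phases of one clock sometimes yield the same name.

\begin{lemma}\label{lem:sequence}
For every $i$, there is a map $h_i\colon\Z_{P_i}\to\{1,\ldots,N\}$ with the following property. For every $\kappa\in\{1,\ldots,N\}$ and every $Z\subseteq\Z_{P_i}$ with $|Z|\le15$, there is an $a\in\Z_{P_i}$ such that $h_i$ takes only the value $\kappa$ on $a+Z$.
\end{lemma}

\begin{proof}
We may assume $|Z|=15$. Choose the values of $h_i$ independently and uniformly. A translate of $Z$ meets at most $225$ translates, so there are at least $P_i/225$ pairwise disjoint ones. Each is mapped to $\kappa$ with probability at least $n^{-15}$. The pair $(\kappa,Z)$ therefore fails with probability at most $\exp(-P_in^{-15}/225)\le\exp(-n/225)$. There are at most $n(2n^{16})^{15}$ pairs, and a union bound proves the claim for large $n$.
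\end{proof}

We complete the algorithm as follows. Whenever a node $v$ performs Action~\ref{B2} at scale $d$, with index $i$ and value $y$, it \emph{votes} for $\kappa=h_i(\lfloor y/\tau\rfloor)$. It does so by showing the symbol $p_\kappa(\alpha_v)$ in the next round. A view \emph{elects} $\kappa$ at scale $d$ if at least $3Nm/5$ nodes $v$ of the blocks show $p_\kappa(\alpha_v)$ as their vote at this scale. At most one $\kappa$ is elected, since two elected codewords would agree in a fifth of their positions.

The set $V$ runs one flywheel for each scale. A node is kicked in the flywheel of scale $d$ if its view elects some $\kappa$ at this scale and satisfies $\rd_\kappa\equiv0\pmod\tau$. The output is the counter modulo $c$ that Proposition~\ref{prop:combine} derives from these flywheels. We arrive at our main result.

\begin{theorem}\label{thm:main}
For all $f\ge4$, $n>3f$, and $c\ge2$, there is a deterministic $f$-resilient $c$-counter on $n$ nodes that uses
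\[\mathcal O\bigl((\log\log f)^2+\log c\bigr)\]
bits and has stabilization time $2^{\mathcal O(f)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $f$, the claim follows from Theorem~\ref{thm:linear}. Otherwise, we take $n=3f+1$ and use the algorithm above.

First, we count the bits. A node spends $\mathcal O(\log m)$ bits on the clock of its block and on each of its $D=\mathcal O(1)$ roles as a watcher. For each of the $\mathcal O(\log m)$ scales, it spends $\mathcal O(\log m)$ bits on a pointer, a fingerprint, and a vote, and $\mathcal O(1)$ bits on a flywheel. The output takes $\mathcal O(\log c)$ bits. As $m=\Theta(\log f)$, the total is as claimed.

Second, we show that some flywheel receives a clean kick. Fix an execution, a scale $d$ as in Lemma~\ref{lem:scale}, and a healthy block $B_\kappa$, which exists because some block is proper. Let $\Pi=P_1\cdots P_N$ and $J=(\Pi+2)\tau$. By Lemma~\ref{lem:follow}(1), the reliable nodes reject fewer than $nd$ times altogether from round $T_1+2$ on. Hence, there is a round $t_0$ with $T_1+2\le t_0\le T_1+2+ndJ$ such that none of them rejects in the $J$ rounds starting with $t_0$. By Lemma~\ref{lem:follow}(2), each reliable node has an index $i$ and a value $y\in\Lambda_i(t_0)$ such that it reads $y+r$ from block $B_i$ in round $t_0+r$, for all $0\le r<J$.

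For every $i$, consider the set
\[Z_i=\bigl\{\lfloor y/\tau\rfloor+j \bigm| y\in\Lambda_i(t_0),\ j\in\{0,1,2\}\bigr\}\subseteq\Z_{P_i}.\]
It has at most $15$ elements. Lemma~\ref{lem:sequence} provides $a_i$ such that $h_i$ takes only the value $\kappa$ on $a_i+Z_i$. By the Chinese remainder theorem, there is an integer $a$ with $0\le a<\Pi$ and $a\equiv a_i\pmod{P_i}$ for all $i$. If $y\in\Lambda_i(t_0)$ and $a\tau\le r<(a+2)\tau$, then
\[\bigl\lfloor\bigl((y+r)\bmod M_i\bigr)/\tau\bigr\rfloor\in a_i+Z_i.\]
Thus, all reliable nodes vote for $\kappa$ in $2\tau$ consecutive rounds. By Lemma~\ref{lem:scale}, there are $2\tau$ consecutive rounds in which every view elects $\kappa$ at scale $d$.

Since $B_\kappa$ is healthy and $\tau$ divides $M_\kappa$, Lemma~\ref{lem:source} shows that all correct nodes are kicked in two of these rounds, which are $\tau=3\Psi_V$ apart. No correct node is kicked in between. The second kick is therefore clean.

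Finally, $V$ is healthy, so Proposition~\ref{prop:combine} shows that the outputs satisfy~\eqref{eq:spec} after another $\mathcal O(n\log m)$ rounds. Since $\Pi\le2^{\ell N}\le2^{n/100}$, the stabilization time is $n^{\mathcal O(1)}\Pi=2^{\mathcal O(f)}$.
\end{proof}

\section{Discussion}

Deterministic counting with optimal resilience does not require a node to store a round number of the underlying consensus protocol, or even the name of another node. Storing round numbers as codewords reduces the memory from $\mathcal O(\log^2f)$ to $\mathcal O(\log f)$ bits at no asymptotic cost in time. Replacing most of the recursion by a search for a clock that never jumps reduces it to $\mathcal O((\log\log f)^2)$ bits. We made no attempt to optimize the constants, which are far too large for an implementation.

We prove no lower bound, and we do not know whether a constant number of states suffices for $n=3f+1$. In our construction, one factor $\log\log f$ is the size of a pointer and the other is the number of scales. Both reflect that the fraction of healthy blocks can be as small as about $1/\log n$. It also remains open whether $o(\log f)$ state bits can be combined with optimal resilience and polynomial stabilization time.

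\begin{thebibliography}{DHJ+16}

\bibitem[BGP89]{BGP89}
P.~Berman, J.~A. Garay, and K.~J. Perry.
Towards optimal distributed consensus.
In \emph{Proc. FOCS}, 1989.

\bibitem[Bra87a]{Bra87a}
G.~Bracha.
Asynchronous Byzantine agreement protocols.
\emph{Information and Computation}, 75(2), 1987.

\bibitem[Bra87b]{Bra87b}
G.~Bracha.
An $O(\log n)$ expected rounds randomized Byzantine generals protocol.
\emph{Journal of the ACM}, 34(4), 1987.

\bibitem[DH07]{DH07}
D.~Dolev and E.~N. Hoch.
On self-stabilizing synchronous actions despite Byzantine attacks.
In \emph{Proc. DISC}, 2007.

\bibitem[DHJ+16]{DHJ16}
D.~Dolev, K.~Heljanko, M.~J\"arvisalo, J.~H. Korhonen, C.~Lenzen, J.~Rybicki, J.~Suomela, and S.~Wieringa.
Synchronous counting and computational algorithm design.
\emph{Journal of Computer and System Sciences}, 82(2), 2016. arXiv:1304.5719.

\bibitem[DW04]{DW04}
S.~Dolev and J.~L. Welch.
Self-stabilizing clock synchronization in the presence of Byzantine faults.
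\emph{Journal of the ACM}, 51(5), 2004.

\bibitem[FL82]{FL82}
M.~J. Fischer and N.~A. Lynch.
A lower bound for the time to assure interactive consistency.
\emph{Information Processing Letters}, 14(4), 1982.

\bibitem[G\'ac86]{Gac86}
P.~G\'acs.
Reliable computation with cellular automata.
\emph{Journal of Computer and System Sciences}, 32(1), 1986.

\bibitem[Gol67]{Gol67}
E.~M. Gold.
Language identification in the limit.
\emph{Information and Control}, 10(5), 1967.

\bibitem[Gur03]{Gur03}
V.~Guruswami.
List decoding with side information.
In \emph{Proc. IEEE Conference on Computational Complexity}, 2003.

\bibitem[LL26]{LL26}
C.~Lenzen and J.~Loss.
Early-stabilizing counting.
arXiv:2605.18171, 2026.

\bibitem[LR19]{LR19}
C.~Lenzen and J.~Rybicki.
Near-optimal self-stabilising counting and firing squads.
\emph{Distributed Computing}, 32, 2019. arXiv:1608.00214.

\bibitem[LRS15]{LRS15}
C.~Lenzen, J.~Rybicki, and J.~Suomela.
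Towards optimal synchronous counting.
In \emph{Proc. PODC}, 2015. arXiv:1503.06702.

\bibitem[LRS17]{LRS17}
C.~Lenzen, J.~Rybicki, and J.~Suomela.
Efficient counting with optimal resilience.
\emph{SIAM Journal on Computing}, 46(4):1473--1500, 2017.

\bibitem[MSS18]{MSS18}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families IV: Bipartite Ramanujan graphs of all sizes.
\emph{SIAM Journal on Computing}, 47(6):2488--2509, 2018.

\bibitem[PSL80]{PSL80}
M.~Pease, R.~Shostak, and L.~Lamport.
Reaching agreement in the presence of faults.
\emph{Journal of the ACM}, 27(2), 1980.

\bibitem[Ryb26]{Ryb26}
J.~Rybicki.
Self-stabilising approximate clock synchronisation requires linear time.
arXiv:2611.04725, 2026.

\end{thebibliography}

\end{document}
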